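\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\spanned}{\mathsf{span}_2}
\newcommand{\threefour}{[3\!\updownarrow\!4]}

\begin{document}

\noindent{\LARGE\bf Empty Rectangles and Marked Edges}
\vskip20pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}
Among $n$ generic points in the plane at most
$\lfloor\frac14n^2+n-2\rfloor$ pairs span an empty axis-aligned
rectangle, and this is sharp. We prove this known theorem by a single
count, without induction. Every point marks a prescribed number of its
shortest edges, these numbers add up to the bound, and no edge stays
unmarked.

The same count shows that a graph of dimension at most $\threefour$ has
at most $\lfloor\frac14n^2\rfloor+3n-5$ edges. This improves Felsner's
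bound of $\frac14n^2+5n$.\par}

\section{Introduction}

Join two points of a finite planar set whenever the axis-aligned
rectangle between them contains no further point. The resulting graph
is known in computational geometry as the rectangle of influence graph.
It also describes the neighbors of a permutation in the Bruhat order,
and it appears in the dimension theory of graphs. Its maximum number of
edges has been determined at least three times: by Alon, F\"uredi and
Katchalski~\cite{afk}, by Adin and Roichman~\cite{ar}, and by
Felsner~\cite{f}.

These proofs look for points that meet few edges, delete them and apply
induction. Here the edges are counted directly. The rule for counting
depends only on the left-to-right order of the points, so it applies to
other graphs as well. The two sections that follow are
\begin{itemize}
\item[2.] Counting Empty Rectangles
\item[3.] Graphs of Dimension $\threefour$
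\end{itemize}
They prove Theorems~1 and~4 of~\cite{f}, the two results whose proofs
make up the appendices of that paper. No outside result is used.

\section{Counting Empty Rectangles}

A finite set $X\subset\mathbb{R}^2$ is \emph{generic} if its points have
distinct first coordinates and distinct second coordinates. For
$p,q\in X$ let $R[p,q]$ be the axis-aligned rectangle with opposite
corners $p$ and $q$. The \emph{rectangle graph} of $X$ has an edge $pq$
whenever the interior of $R[p,q]$ contains no point of $X$. Its number
of edges is denoted by $\spanned(X)$.

The word \emph{between} always means strictly between in the
left-to-right order. The \emph{first} neighbors of a point to the right,
or to the left, are those nearest to it in this order.

\begin{theorem}\label{thm:span}
A generic set $X$ of $n\ge2$ points in the plane satisfies
\[
\spanned(X)\le\Big\lfloor\frac{n^2}{4}+n-2\Big\rfloor ,
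\]
and for every $n\ge 2$ some such set attains equality.
\end{theorem}

\begin{proof}
Draw a vertical line $\ell$ with $a=\lceil n/2\rceil+1$ points on its
left and $b=\lfloor n/2\rfloor-1$ points on its right. Let $k(p)$ be
the number of points between $p$ and $\ell$.
\begin{itemize}
\item Each point $p$ left of $\ell$ marks the edges to its first $k(p)$
neighbors to the right.
\item Each point $q$ right of $\ell$ marks the edges to its first
$k(q)+3$ neighbors to the left.
\end{itemize}
A point with fewer such edges marks all of them. The number of marked
edges is at most\footnote{Both sides are $m^2+2m-2$ for $n=2m$, and
$m^2+3m-1$ for $n=2m+1$.}
\[
\binom a2+\binom b2+3b=\Big\lfloor\frac{n^2}{4}+n-2\Big\rfloor .
\]

We show that every edge is marked. An edge that does not cross $\ell$ is
marked by its outer end $p$, since the other end is one of the $k(p)$
points between $p$ and $\ell$. So let $pq$ be an unmarked edge with $p$
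left and $q$ right of $\ell$. Of the $k(p)+k(q)$ points between $p$ and
$q$, at least $k(p)$ are then neighbors of $p$ and at least $k(q)+3$ are
neighbors of $q$. Hence three of them are neighbors of both.

As $R[p,q]$ is empty, two of the three lie on the same side of it, say
above. Call the lower one $z$ and the higher one $z'$. The point $z$ is
between $p$ and $z'$ or between $z'$ and $q$, so it lies inside
$R[p,z']$ or $R[z',q]$. But both rectangles are empty. This
contradiction proves the bound.

For equality take the points $u_i=(i,-i)$ for
$1\le i\le\lfloor n/2\rfloor$ and $v_j=(n+j,n-j)$ for
$1\le j\le\lceil n/2\rceil$. All $\lfloor n^2/4\rfloor$ pairs $u_iv_j$
are edges, because every other $u$ is left of or below $u_i$, and every
other $v$ is right of or above $v_j$. The pairs $u_iu_{i+1}$ and
$v_jv_{j+1}$ give $n-2$ further edges.
\end{proof}

For example, ten points may mark, from left to right,
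\[
5\quad4\quad3\quad2\quad1\quad0\quad\big|\quad3\quad4\quad5\quad6
\]
edges, and these numbers add up to $33=\frac14\cdot10^2+10-2$.

\subsection{Earlier Proofs}

We know of three earlier proofs of Theorem~\ref{thm:span}.
\begin{itemize}
\item The leftmost point and a suitably chosen neighbor together meet at
most $n+1$ edges. Both are deleted and induction is applied.\\
(Alon--F\"uredi--Katchalski~\cite{afk}; our description follows the
recent adaptation of their proof by DeYoung, Laison, Li and
Southern~\cite{dlls})
\item The leftmost point or its rightmost neighbor has degree at most
$\lfloor n/2\rfloor+1$. A point of minimum degree is deleted and
induction is applied.\\
(Adin--Roichman~\cite[Theorem~3.1]{ar}, in the language of permutations)
\item Two or four points are deleted, after an analysis of the regions
in which their common neighbors can lie.\\
(Felsner~\cite[Theorem~1]{f})
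\end{itemize}
The observation that $z$ blocks $z'$ is taken from this earlier work,
see~\cite[Lemma~1]{f} and the proof of~\cite[Lemma~3.2]{ar}. We have not
seen the marking rule elsewhere.

The first two proofs are already short, and the gain over them is in the
number of ingredients. The observation only controls the common neighbors
that lie \emph{between} the ends of an edge. To use it, those proofs
make two extremal choices to find an edge with no other common
neighbors, derive a degree bound, compare the graph with that of a
smaller point set, and run an induction. In the proof above one
pigeonhole step replaces all of this, because whether an edge is marked
is decided entirely between its ends.

\subsection{Graphs on a Line}

Up to the appearance of the three common neighbors, the proof used
nothing about the plane.

\begin{proposition}\label{prop:line}
Let the $n\ge2$ vertices of a graph be placed on a line so that the ends
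of every edge have at most two common neighbors between them. Then the
graph has at most $\lfloor n^2/4\rfloor+n-2$ edges.
\end{proposition}

\begin{proof}
The first two paragraphs of the proof of Theorem~\ref{thm:span} apply
word for word. At most this many edges are marked, and the ends of an
unmarked edge would have three common neighbors between them.
\end{proof}

\section{Graphs of Dimension $\threefour$}

A \emph{realizer} of a graph is a family of linear orders of its
vertices such that, for each edge $pq$ and each vertex $z\ne p,q$, one
of the orders puts $z$ above both $p$ and $q$. The graph has
\emph{dimension at most} $\threefour$ if it has a realizer
$\pi_1,\pi_2,\pi_3,\overline{\pi_3}$, where $\overline{\pi_3}$ is
$\pi_3$ read backwards. The following upper bounds on the number of
edges of such a graph with $n$ vertices are known.
\begin{itemize}
\item $\frac14n^2+o(n^2)$, by the Product Ramsey and Erd\H{o}s--Stone
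Theorems.\\
(Felsner--Trotter~\cite{ft})
\item $\frac14n^2+5n$, by an induction that deletes up to eight vertices
at a time.\\
(Felsner~\cite[Theorem~4 and the remark after it]{f})
\end{itemize}
The two local observations in the next proof correspond to Facts~1
and~3 in Felsner's argument. With Proposition~\ref{prop:line} nothing
else is needed, and the linear term gets smaller.

\begin{theorem}\label{thm:dim}
A graph with $n\ge2$ vertices and dimension at most $\threefour$ has at
most $\lfloor n^2/4\rfloor+3n-5$ edges.
\end{theorem}

\begin{proof}
Place the vertices on a line in the order $\pi_3$, and write $v_1$ and
$v_2$ for the positions of a vertex $v$ in $\pi_1$ and $\pi_2$. If $z$
is between the ends of an edge $pq$, then neither $\pi_3$ nor
$\overline{\pi_3}$ puts $z$ above both. Therefore
\begin{equation}
z_1>\max(p_1,q_1)\qquad\text{or}\qquad z_2>\max(p_2,q_2).
\tag{$\star$}
\end{equation}

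Say that $v$ \emph{dominates} $u$ if $v_1>u_1$ and $v_2>u_2$. A vertex
cannot dominate two neighbors on the same side of it, since the nearer
one would violate $(\star)$ for the edge to the farther one. So every
vertex dominates at most two neighbors. The lowest vertex of $\pi_1$
dominates none, and the second lowest at most one. Discard all edges in
which one end dominates the other. There are at most $2n-3$ of them.

Suppose that in the remaining graph the ends of an edge $pq$ have three
common neighbors between them. Two of these, $z$ and $z'$, satisfy the
same alternative of $(\star)$, and by symmetry we may assume
$\max(p_1,q_1)<z_1<z'_1$. Choose $r\in\{p,q\}$ so that $z$ is between
$r$ and $z'$. The edge $zr$ was kept and $z_1>r_1$, hence $z_2<r_2$.
Together with $z_1<z'_1$ this contradicts $(\star)$ for the edge $rz'$.

By Proposition~\ref{prop:line} at most $\lfloor n^2/4\rfloor+n-2$ edges
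remain. Adding the discarded edges gives the bound.
\end{proof}

According to~\cite{f} there are graphs of dimension at most $\threefour$
with $\frac14n^2+2n-6$ edges. Theorem~\ref{thm:dim} comes within $n+1$
of this number, but it does not settle the question raised there.

\begin{problem}[Felsner~\cite{f}]
Can the bound in Theorem~\ref{thm:dim} be lowered to $\frac14n^2+2n-6$
for $n\ge4$?
\end{problem}

\end{document}
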